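# A short proof of the Benjamin–Feir normal form for deep-water hydroelastic Stokes waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao, Li, Zhang and Zhu showed that, near the spectral origin, the Bloch operator $L$ of a small deep-water hydroelastic Stokes wave splits into two explicit $2\times2$ Hamiltonian blocks. We give a short proof of their full theorem. On the four-dimensional critical subspace, $L^2/\mu$ is analytic in the Floquet exponent $\mu$ and has a spectral gap of order one. Its Riesz projectors give the two blocks at once, and symmetries determine their entries. We do not expand the operator's coefficients or a basis in the amplitude, and we solve no homological equation. The proof also gives sharper remainders and covers gravity and gravity–capillary waves.

## 1. Introduction

**Previous results.** The modulational instability found by Benjamin and Feir [BF] was proved for gravity waves by Bridges and Mielke [BM] in finite depth, and by Nguyen and Strauss [NS] in infinite depth. Berti, Maspero and Ventura [BMV] described all four small eigenvalues in deep water through a block-diagonal normal form. Hsiao and Wang [HW] added surface tension. Hsiao, Li, Zhang and Zhu [HLZZ, Theorem 2.4] added elastic bending.

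To my knowledge, [HLZZ] contains the only previous proof of the hydroelastic theorem. It follows the plan of [BMV]:

1. expand the linearized operator to second order in the amplitude;
2. expand Kato's basis, including mixed derivatives, by residue calculus;
3. expand a $4\times4$ matrix entry by entry;
4. remove its off-diagonal block by three conjugations, two of which require a Sylvester equation that degenerates as $\mu\to0$.

Other routes exist for related problems. In finite depth, Sun and Wahlén [SW] take their basis from the wave family and, after expanding the matrix, need only one block reduction; see also [FS]. For deep water with constant vorticity, Chen and Nguyen [CN] expand a $3\times3$ matrix by computer algebra and factor its characteristic polynomial. Dyachenko, Marangell and Pelinovsky [DMP] recover the gravity figure eight by an asymptotic expansion in conformal variables.

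**What is new.** We prove the theorem of [HLZZ] without any of steps 1–4. Two observations replace them.

- On the critical subspace $L^2$ vanishes at $\mu=0$, so $N=-L^2/\mu$ is analytic. The two pairs of eigenvalues of $L$ have sizes $\mu$ and $\sqrt\mu$. For $N$ they lie near $0$ and near $1$, so regular perturbation theory separates them.
- One parity identity (Lemma 3) determines the blocks at $\mu=0$, together with the only $\mu$-derivative we need. The dispersion relation determines them at zero amplitude. These data give all the stated terms.

The only nonlinear computation left is the classical one of the wave speed. The degenerate cases $e_{11}=0$ and $e_{22}=0$ need no separate treatment, and $b=0$ is allowed.

**Credit and tools.** The Hamiltonian and reversible framework is that of [BMV]. The four symmetry vectors come from [NS], and using such vectors as the starting basis is in the spirit of [SW]. Dividing by the perturbation parameter is Kato's reduction process [K, II-§2], applied here to $L^2$ instead of $L$.

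We use without proof the analytic implicit function theorem, basic properties of Riesz projectors [K], and the standard shape derivative formula (5), which enters the definition of the operator.

## 2. Setting and theorem

Functions are $2\pi$-periodic, and $\langle f\rangle$ is the mean of $f$. A prime on a function of $u$ denotes $\partial_u$. We write $D=-i\partial_u$, $\mathcal H=-i\operatorname{sgn}D$ and $Tf=f(\cdot+\pi)$. The symbol $O(\cdots)$ with monomials in $\mu,\epsilon$ denotes a sum of those monomials multiplied by functions analytic at the origin.

Fix $\kappa,b\ge0$ and put
$$m(\xi)=1+\kappa\xi^2+b\xi^4,\qquad \omega(\xi)=\sqrt{|\xi|\,m(\xi)},\qquad c_0=\omega(1).$$
We assume the non-resonance condition of [HLZZ]:
$$m(n)-c_0^2n=n(n-1)\Big(\kappa+(n^2+n+1)b-\frac1n\Big)\ne0\qquad(n=2,3,\dots).\tag{1}$$
Set $\nu=4$ if $b>0$, $\nu=2$ if $b=0<\kappa$, and $\nu=1$ if $b=\kappa=0$. The constants in the theorem are
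$$e_{11}=\frac{88b^2+6b\kappa-54b+2\kappa^2+\kappa+8}{8c_0(1-2\kappa-14b)},\qquad e_{12}=2\omega'(1)=\frac{1+3\kappa+5b}{c_0},$$
$$e_{22}=-4\omega''(1)=\frac{1-6\kappa-30b-3\kappa^2-22b\kappa-15b^2}{c_0^3},\qquad \breve c=2c_0-e_{12}.$$

### The wave

In a frame moving with speed $c$, the equations are $\partial_t(\eta,\psi)=F_c(\eta,\psi)$, where
$$F_c=\Big(c\eta_x+G(\eta)\psi,\ \ c\psi_x-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}-\Pi(\eta)\Big).$$
Here $G(\eta)$ is the infinite-depth Dirichlet–Neumann operator. The term
$$\Pi=-\kappa\sigma+b(\sigma_{ss}+\tfrac12\sigma^3)$$
is the $L^2$-gradient of the surface energy, with $\sigma$ the curvature and $s$ the arclength. If $(V,B)$ is the fluid velocity at the surface, then $G(\eta)\psi=B-V\eta_x$ and $\psi_x=V+B\eta_x$.

We use conformal coordinates. Given a small real even function $y=\sum_{k\ge0}y_k\cos ku$ in $H^{12}$, set
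$$p=\mathcal Hy,\qquad x=u+p,\qquad z=x+iy=u+i\sum_{k\ge0}y_ke^{-iku}.$$
Then $z$ maps the lower half-plane conformally onto the region below a graph $\eta$, where $\eta\circ x=y$. Take the velocity potential $c\operatorname{Re}(z-u)$, so that $\psi\circ x=cp$. Regarding $V$ and $B$ as functions of $u$, we get
$$V-iB=c\Big(1-\frac1{z'}\Big),\qquad c-V=qx',\qquad B=-qy',\qquad q:=\frac c{|z'|^2}.\tag{2}$$
The first component of $F_c$ then vanishes. The second vanishes exactly when Bernoulli's equation holds:
$$\frac{c^2}2\big(|z'|^{-2}-1\big)+y+\Pi=0.\tag{3}$$

**Lemma 1.** *For small $\epsilon$, equation (3) has an analytic branch of even solutions $y_\epsilon=\epsilon(\cos u+w_\epsilon)$, $c=c(\epsilon)$, with $w_\epsilon\perp\cos u$ and $w_0=0$. For $\epsilon\neq0$ it is the only solution of this form with $(w,c)$ near $(0,c_0)$. Moreover $c$ is even, and*
$$y_{-\epsilon}=Ty_\epsilon,\qquad c(\epsilon)=c_0+\tfrac12e_{11}\epsilon^2+O(\epsilon^4).\tag{4}$$

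The proof is in Section 4.

### The operator

The map $(\eta,\psi)\mapsto G(\eta)\psi$ is differentiable from $H^{10}\times H^{10}$ to $H^9$, and
$$d_\eta G(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-(V\hat\eta)_x.\tag{5}$$
This is the formula of Lannes [La]; for infinite depth see [NS, (3.4)]. With $v=\hat\psi-B\hat\eta$, it shows that $(\hat F_1,\hat F_2)=dF_c(\hat\eta,\hat\psi)$ satisfies
$$\hat F_1=((c-V)\hat\eta)_x+G(\eta)v,$$
$$\hat F_2-B\hat F_1=(c-V)v_x-\big(1-(c-V)B_x+d\Pi(\eta)\big)\hat\eta.$$
Conformal invariance gives $x'\cdot(G(\eta)v)\circ x=|D|(v\circ x)$. Hence the change of variables $\mathcal T(\hat\eta,\hat\psi)=(x'\cdot\hat\eta\circ x,\ v\circ x)$ turns the linearization at the wave into
$$\mathcal T\,dF_c\,\mathcal T^{-1}=\begin{pmatrix}\partial_u\circ q&|D|\\-A&q\,\partial_u\end{pmatrix},\qquad Af=\big(1-qB'+d\Pi(\eta)\big)\frac f{x'},\tag{6}$$
where $\partial_x=(x')^{-1}\partial_u$ inside $d\Pi(\eta)$. This is the operator $\mathcal L_\epsilon$ of [HLZZ].

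The differential operator $A$ is real, has order at most $\nu$, commutes with $u\mapsto-u$, and is analytic in $\epsilon$. It is symmetric for $du$, because the Hessian $d\Pi(\eta)$ is symmetric for $dx=x'du$. At $\epsilon=0$ we have $q=c_0$ and $A=m(D)$.

The Bloch operator $L=L_{\mu,\epsilon}$ is obtained from (6) by replacing $\partial_u$ with $\partial_u+i\mu$, and $|D|$ with
$$|D+\mu|=|D|+i\mu\mathcal H+\mu\langle\,\cdot\,\rangle\qquad(0\le\mu<\tfrac12).$$
As in [HLZZ], we use the right-hand side for negative $\mu$ too. Then $L$ is an analytic family of bounded operators from $Y=H^\nu\times H^1$ to $X=L^2\times L^2$. Define
$$\Omega(f,g)=\langle f_2\bar g_1-f_1\bar g_2\rangle,\qquad (\rho f)(u)=\big(\bar f_1(-u),-\bar f_2(-u)\big),\qquad \ell(f)=\langle f_2\rangle.$$
Note that $\Omega(g,f)=\Omega(\rho f,\rho g)=-\overline{\Omega(f,g)}$. From (4) and (6) we read off
$$\Omega(Lf,g)=-\Omega(f,Lg),\qquad \rho L=-L\rho,\qquad L_{\mu,-\epsilon}=TL_{\mu,\epsilon}T,\tag{7}$$
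and
$$\dot Lf:=\partial_\mu L|_{\mu=0}f=(\ell(f),0)+iCf,\qquad C\text{ a real operator}.\tag{8}$$

A basis $(g_1^+,g_1^-,g_0^+,g_0^-)$ is *reversible* if $\rho g_j^\pm=\pm g_j^\pm$. It is *symplectic* if $\Omega(g_j^\mp,g_j^\pm)=\pm1$ and all other pairings vanish.

**Theorem.** *Assume (1). There is $\delta>0$ such that, for all small $(\mu,\epsilon)$, the spectrum of $L$ in $|\lambda|\le\delta$ consists of four eigenvalues, counted with multiplicity. Their spectral subspace $\mathcal V_{\mu,\epsilon}$ has a symplectic and reversible basis, analytic in $(\mu,\epsilon)$ at the origin, in which $L=\operatorname{diag}(U,S)$ with*
$$U=\begin{pmatrix}i\alpha_1&\beta_1\\\gamma_1&i\alpha_1\end{pmatrix},\qquad S=\begin{pmatrix}i\alpha_0&\beta_0\\\gamma_0&i\alpha_0\end{pmatrix}.$$
*The functions $\alpha_j,\beta_j,\gamma_j$ are real, analytic and even in $\epsilon$, and*
$$\begin{aligned}
\alpha_1&=\tfrac12\breve c\mu+O(\mu\epsilon^2,\mu^3),&\alpha_0&=c_0\mu+O(\mu\epsilon^2),\\
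\beta_1&=-\tfrac18e_{22}\mu^2+O(\mu^2\epsilon^2,\mu^3),&\beta_0&=\mu+O(\mu^2\epsilon^2),\\
\gamma_1&=-e_{11}\epsilon^2+\tfrac18e_{22}\mu^2+O(\epsilon^4,\mu\epsilon^2,\mu^3),\quad&\gamma_0&=-m(\mu)+O(\mu\epsilon^2).
\end{aligned}\tag{9}$$
*For $\mu>0$ the eigenvalues are*
$$\lambda_1^\pm=i\alpha_1\pm\frac\mu8\sqrt\Delta,\qquad \lambda_0^\pm=i\alpha_0\pm i\sqrt\mu\,\big(1+O(\mu\epsilon^2,\mu^2)\big),\tag{10}$$
*where*
$$\Delta:=64\beta_1\gamma_1/\mu^2=8e_{11}e_{22}\epsilon^2-e_{22}^2\mu^2+O(\epsilon^4,\mu\epsilon^2,\mu^4).\tag{11}$$
*The pair $\lambda_0^\pm$ is purely imaginary. The pair $\lambda_1^\pm$ has nonzero real parts if and only if $\Delta>0$. At $\epsilon=0$ the two pairs are, respectively, $i(c_0\mu\pm\omega(\mu))$ and $i(c_0(\mu\pm1)\mp\omega(1\pm\mu))$, up to labelling.*

This contains [HLZZ, Theorem 2.4], with a differently constructed basis. That paper parametrizes the waves analytically by an amplitude $\tilde\epsilon$ with $\eta=\tilde\epsilon\cos x+O(\tilde\epsilon^2)$. By the uniqueness in Lemma 1 these are our waves, with $\epsilon=\tilde\epsilon+O(\tilde\epsilon^2)$. Substituting this in (9)–(11) gives all the expansions stated there.

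## 3. Proof of the theorem

Throughout, $\mu$ and $\epsilon$ are real and small. Call a bounded operator $Q$ on $X$ *compatible* if $\Omega(Qf,g)=\Omega(f,Qg)$ and $Q\rho=\rho Q$.

### Step 1. The critical subspace

On the Fourier mode $e^{iku}$, the operator $L_{\mu,0}$ acts, for $\mu\ge0$, as
$$ic_0(k+\mu)I+\begin{pmatrix}0&|k+\mu|\\-m(k+\mu)&0\end{pmatrix}.\tag{12}$$
Its eigenvalues are $i(c_0(k+\mu)\pm\omega(k+\mu))$. At $\mu=0$, by (1), zero occurs twice for $k=0$, once for each of $k=\pm1$, and for no other $k$.

For bounded $\lambda$ and large $|k|$, the determinant of $\lambda-L_{0,0}$ on mode $k$ has size $|k|^{\nu+1}$. The two rows of its inverse are therefore bounded by constant multiples of $|k|^{-\nu}$ and $|k|^{-1}$. So there is $\delta>0$ such that $\lambda-L_{0,0}:Y\to X$ is invertible for $0<|\lambda|\le\delta$. Invertibility on $|\lambda|=\delta$ persists for small $(\mu,\epsilon)$, and
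$$P=\frac1{2\pi i}\oint_{|\lambda|=\delta}(\lambda-L)^{-1}d\lambda:X\to Y$$
is an analytic projector of rank four. Its range is $\mathcal V_{\mu,\epsilon}$.

The projector $P$ is compatible. Indeed, it is the average of $Z(\lambda)=\lambda(\lambda-L)^{-1}$ over the circle, and (7) gives
$$\Omega(Z(\lambda)f,g)=\Omega(f,Z(-\bar\lambda)g),\qquad \rho Z(\lambda)=Z(-\bar\lambda)\rho.$$

### Step 2. The symmetries

Define the real vectors
$$f_0^-=\mathcal T(0,1)=(0,1),\qquad f_0^+=\mathcal T(1,0)=(x',-B),$$
$$f_1^-=\frac{\mathcal T(\eta_x,\psi_x)}{\epsilon\sqrt{c_0}}=\frac{(y',V)}{\epsilon\sqrt{c_0}},\qquad f_1^+=\frac{\mathcal T(\partial_\epsilon\eta,\partial_\epsilon\psi)}{\sqrt{c_0}}.$$
They are analytic in $\epsilon$ with values in $Y$. For $f_1^+$ this follows from the chain rule:
$$(\partial_\epsilon\eta)\circ x=\partial_\epsilon y-\frac{y'}{x'}\partial_\epsilon p,\qquad (\partial_\epsilon\psi)\circ x=\partial_\epsilon(cp)-\frac{cp'}{x'}\partial_\epsilon p.$$
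Parity and (4) give
$$\rho f_j^\pm=\pm f_j^\pm,\qquad f_j^\pm(-\epsilon)=(-1)^jTf_j^\pm(\epsilon).\tag{13}$$
At $\epsilon=0$ they form the symplectic family
$$f_1^+=\frac{(\cos u,c_0\sin u)}{\sqrt{c_0}},\quad f_1^-=\frac{(-\sin u,c_0\cos u)}{\sqrt{c_0}},\quad f_0^+=(1,0),\quad f_0^-=(0,1).\tag{14}$$
Let $K=\operatorname{span}(f_1^-,f_0^-)$.

**Lemma 2.** *At $\mu=0$ the following hold.*

*(a) $Lf_j^-=0$ and $Lf_j^+=-\chi_jf_j^-$, where $\chi_0=1$ and $\chi_1=\epsilon\,\partial_\epsilon c$. The four vectors span $\mathcal V_{0,\epsilon}$, so $(LP)^2=0$.*

*(b) $K$ is its own $\Omega$-orthogonal complement in $\mathcal V_{0,\epsilon}$.*

*(c) $\ell(f_0^-)=1$, $\ell(f_1^-)=0$, and $\Omega(k,f_0^+)=\ell(k)$ for all $k\in K$.*

*Proof.* (a) Adding a constant to $\psi$ does not change $F_c$, and adding a constant $t$ to $\eta$ subtracts $(0,t)$. This gives the relations for $j=0$. For $j=1$, differentiate $F_c(\eta,\psi)=0$ in $x$ and in $\epsilon$, using $\partial_cF_c=(\eta_x,\psi_x)$. The four vectors are annihilated by $L^2$, so they lie in $\mathcal V_{0,\epsilon}$. By (14) they are independent.

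(b) The pairing of two vectors of parity (odd, even) is the mean of an odd function, so $\Omega$ vanishes on $K\times K$. By (14) and continuity, $\Omega$ is nondegenerate on $\mathcal V_{0,\epsilon}$. Now count dimensions.

(c) We have $\Omega(f_0^-,f_0^+)=\langle x'\rangle=1=\ell(f_0^-)$. The function $1/z'$ is a power series in $e^{-iu}$ with constant term $1$, so (2) gives $\langle V\rangle=0$. Finally,
$$\Omega((y',V),f_0^+)=\langle Vx'+By'\rangle=\langle(\psi\circ x)'\rangle=0.\qquad\square$$

**Lemma 3.** *Fix $\epsilon$. Let $w(\mu)\in\mathcal V_{\mu,\epsilon}$ be analytic, with $w(0)=k\in K$. Then $Lw=\mu r$, where $r(\mu)\in\mathcal V_{\mu,\epsilon}$ is analytic and*
$$r(0)\in\ell(k)f_0^++K.$$

*Proof.* Since $L_{0,\epsilon}k=0$, the vector $r=Lw/\mu$ is analytic. It satisfies $Pr=r$ and $r(0)=\dot Lk+L_{0,\epsilon}\partial_\mu w(0)$. We claim that, for $\tilde k\in K$,
$$\Omega(r(0),\tilde k)=\Omega(\dot Lk,\tilde k)=-\ell(k)\overline{\ell(\tilde k)}.\tag{15}$$
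The first equality follows from (7) and $L_{0,\epsilon}\tilde k=0$.

For the second we may take $k,\tilde k\in\{f_0^-,f_1^-\}$. In (8), both $\dot Lk$ and $(\ell(k),0)$ are fixed by $\rho$. Hence the real vector $Ck$ satisfies $\rho Ck=-Ck$, so it has parity (odd, even). As in Lemma 2(b), $\Omega(Ck,\tilde k)=0$. The remaining term of (8) gives (15).

By Lemma 2(c), the right side of (15) equals $\Omega(\ell(k)f_0^+,\tilde k)$. Lemma 2(b) finishes the proof. $\square$

### Step 3. The splitting

By Lemma 2(a),
$$N=-\frac{(LP)^2}{\mu}$$
is an analytic family of bounded operators on $X$, including at $\mu=0$. It is compatible by (7).

At $\epsilon=0$ it preserves each Fourier mode, and (12) gives three cases.

- On the modes $|k|\ge2$ we have $P=0$, so $N=0$.
- On each mode $k=\pm1$ we have $LP=\lambda P$ with $\lambda=O(\mu)$, so $N=O(\mu)$.
- On constants we have $P=I$, and
$$N=-\frac1\mu\begin{pmatrix}ic_0\mu&\mu\\-m(\mu)&ic_0\mu\end{pmatrix}^2=\begin{pmatrix}1&0\\2ic_0&1\end{pmatrix}+O(\mu).$$

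So at the origin $N$ has spectrum $\{0,1\}$, and the spectral subspace for $1$ consists of the constants. Define
$$P_0=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-N)^{-1}d\zeta,\qquad P_1=P-P_0.$$
Since $N=NP=PN$ and $0$ is outside this contour, $P_0=P_0P=PP_0$. Thus $P_0,P_1:X\to Y$ are analytic projectors of rank two. They commute with $LP$, and $P_0P_1=0$. They are compatible by the averaging argument of Step 1, now with $\zeta\mapsto\bar\zeta$.

Their ranges therefore split $\mathcal V_{\mu,\epsilon}$ into two $\Omega$-orthogonal planes, each invariant under $L$ and $\rho$. This is the block decoupling.

To locate $K$ in this splitting, apply Lemma 3 to $w=Pk$. At $\mu=0$ it gives
$$Nk=-Lr(0)=\ell(k)f_0^-\qquad(k\in K).$$
Thus $Nf_1^-=0$ and $Nf_0^-=f_0^-$, and so
$$P_jf_j^-=f_j^-\qquad\text{at }\mu=0,\quad j=0,1.\tag{16}$$

### Step 4. The basis

Fix $j$ and put $h^\pm=P_jf_j^\pm$, so that $\rho h^\pm=\pm h^\pm$. The symmetries of $\Omega$ give
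$$\Omega(h^\pm,h^\pm)=ia_\pm,\qquad \Omega(h^-,h^+)=n,$$
with $a_\pm$ and $n$ real. At the origin $a_\pm=0$ and $n=1$. Let $R=n+\sqrt{n^2-a_+a_-}$ and set
$$g_j^-=h^-+\frac{ia_-}Rh^+,\qquad \tilde g=h^+-\frac{ia_+}Rh^-,\qquad g_j^+=\frac{\tilde g}{\Omega(g_j^-,\tilde g)}.$$
The self-pairings of $g_j^-$ and $\tilde g$ are multiples of $R^2-2nR+a_+a_-=0$. Also $\rho g_j^-=-g_j^-$ and $\rho\tilde g=\tilde g$, so the denominator is real. It is close to $1$. The four vectors $g_j^\pm$ are therefore an analytic, symplectic and reversible basis, in which $L$ is block diagonal.

The relation $\rho L=-L\rho$ makes the diagonal entries of each block imaginary and the others real. The relation $\Omega(Lg_j^-,g_j^+)=-\Omega(g_j^-,Lg_j^+)$ makes the two diagonal entries equal. Hence
$$Lg_j^+=i\alpha_jg_j^++\gamma_jg_j^-,\qquad Lg_j^-=\beta_jg_j^++i\alpha_jg_j^-,$$
with real analytic $\alpha_j,\beta_j,\gamma_j$.

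Replacing $\epsilon$ by $-\epsilon$ conjugates $L$, $P$, $N$ and $P_j$ by $T$, which preserves $\Omega$. By (13) it replaces $g_j^\pm$ by $(-1)^jTg_j^\pm$. So all the entries are even in $\epsilon$.

### Step 5. The entries

**The axis $\mu=0$.** By (16), $h^-=f_j^-$. Hence $a_-=0$ and $g_j^-=f_j^-$. Moreover
$$L\tilde g=P_jLf_j^+=-\chi_jg_j^-,\qquad \Omega(g_j^-,\tilde g)=\Omega(f_j^-,f_j^+).$$
The last pairing equals $1$ for $j=0$ and $1+O(\epsilon)$ for $j=1$. Using (4) and evenness, we obtain
$$\alpha_j=\beta_j=0,\qquad\gamma_0=-1,\qquad\gamma_1=-e_{11}\epsilon^2+O(\epsilon^4)\qquad(\mu=0).\tag{17}$$
Next, $\beta_j=-\Omega(Lg_j^-,g_j^-)$. Applying (15) with $w=g_j^-$ gives $\partial_\mu\beta_j(0,\epsilon)=|\ell(f_j^-)|^2$, that is,
$$\partial_\mu\beta_0(0,\epsilon)=1,\qquad\partial_\mu\beta_1(0,\epsilon)=0.\tag{18}$$

**The axis $\epsilon=0$.** Here $P_0$ is the projection onto constants. So $g_0^+=(1,0)$ and $g_0^-=(0,1)$, and (12) gives
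$$\alpha_0=c_0\mu,\qquad\beta_0=\mu,\qquad\gamma_0=-m(\mu)\qquad(\epsilon=0).\tag{19}$$
The range of $P_1$ is spanned by one eigenvector in each of the modes $k=\pm1$. By (12) their eigenvalues are $i(\alpha\pm\varphi)$, where
$$\alpha=c_0\mu-\frac{\omega(1+\mu)-\omega(1-\mu)}2=\tfrac12\breve c\mu+O(\mu^3),$$
$$\varphi=c_0-\frac{\omega(1+\mu)+\omega(1-\mu)}2=\tfrac18e_{22}\mu^2+O(\mu^4).$$
Since $\partial_u=\pm i$ on these eigenvectors, $L=i\alpha+\varphi\,\partial_u$ on this plane. In the basis $(g_1^+,g_1^-)$ the matrix of $\partial_u$ has trace zero, and by (14) it equals $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)+O(\mu)$. Its determinant is $1$. Therefore
$$\alpha_1=\alpha,\quad\beta_1=-\varphi\,(1+O(\mu)),\quad\gamma_1=\varphi\,(1+O(\mu)),\quad\beta_1\gamma_1=-\varphi^2\qquad(\epsilon=0).\tag{20}$$

**Conclusion.** Every analytic function $f$ that is even in $\epsilon$ satisfies
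$$f(\mu,\epsilon)=f(\mu,0)+f(0,\epsilon)-f(0,0)+O(\mu\epsilon^2).\tag{21}$$
With (17), (19) and (20), this gives the formulas for $\alpha_j$ and $\gamma_j$ in (9).

By (17) and (18), the difference $\beta_j(\mu,\epsilon)-\beta_j(\mu,0)$ vanishes at $\mu=0$ together with its $\mu$-derivative. It is therefore $O(\mu^2\epsilon^2)$, which completes (9).

In particular $\mu^2$ divides $\beta_1$, so $\Delta$ is analytic. On the axes,
$$\Delta(0,\epsilon)=8e_{11}e_{22}\epsilon^2+O(\epsilon^4),\qquad\Delta(\mu,0)=-64\varphi^2/\mu^2=-e_{22}^2\mu^2+O(\mu^4).$$
So (21) gives (11). Finally, the blocks have eigenvalues $i\alpha_j\pm\sqrt{\beta_j\gamma_j}$, and $-\beta_0\gamma_0=\mu\,(1+O(\mu\epsilon^2,\mu^2))$ is positive for $\mu>0$. This gives (10) and the remaining assertions. $\square$

## 4. Proof of Lemma 1

**Existence.** We use the argument of Crandall and Rabinowitz [CR]. Write $z'=e^{\tau+i\theta}$, so that $\partial_s=e^{-\tau}\partial_u$ and $\sigma=e^{-\tau}\theta'$. Since $z'=1+|D|y+iy'$, the left side of (3) is an analytic map $H^{12}_{\rm even}\times\mathbb R\to H^{12-\nu}_{\rm even}$ near $(0,c_0)$. It vanishes at $y=0$, where its $y$-derivative is $m(D)-c^2|D|$.

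Substitute $y=\epsilon(\cos u+w)$, with $w\perp\cos u$, and divide by $\epsilon$. The resulting analytic map vanishes at $(\epsilon,w,c)=(0,0,c_0)$. Its derivative in $(w,c)$ there is
$$(\hat w,\hat c)\mapsto(m(D)-c_0^2|D|)\hat w-2c_0\hat c\cos u.$$
The multiplier vanishes only at $|k|=1$, by (1), and has size $|k|^\nu$ at infinity. So this derivative is an isomorphism, and the implicit function theorem gives a unique analytic branch. Equation (3) is invariant under $T$, so uniqueness gives $y_{-\epsilon}=Ty_\epsilon$ and $c(-\epsilon)=c(\epsilon)$.

**The speed.** Write $c=c_0+c_2\epsilon^2+O(\epsilon^4)$. At order $\epsilon^2$ the quadratic terms of (3) contain only the harmonics $0$ and $2$, and hence so does $y$. The coefficient of $e^{-iu}$ in $\log z'$ is exactly $\epsilon$. Thus, for some real $d$,
$$\tau+i\theta=\epsilon e^{-iu}+d\epsilon^2e^{-2iu}+O(\epsilon^3),$$
and the remainder has no first harmonic. It follows that
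$$e^{-j\tau}=1-j\epsilon\cos u+\epsilon^2\Big(\frac{j^2}4+\Big(\frac{j^2}4-jd\Big)\cos2u\Big)+O(\epsilon^3).$$
Also $\sigma_{ss}+\frac12\sigma^3=e^{-3\tau}Q$, where
$$\begin{aligned}Q&=\theta'''-3\tau'\theta''-\tau''\theta'+2\tau'^2\theta'+\tfrac12\theta'^3\\&=\epsilon\cos u+\epsilon^2\big(1+(8d-2)\cos2u\big)+\epsilon^3\big((6d-\tfrac78)\cos u+\text{higher harmonics}\big)+O(\epsilon^4).\end{aligned}$$
The terms of (3) therefore have the following coefficients.

| Term | Factor in (3) | $\epsilon\cos u$ | $\epsilon^2\cos2u$ | $\epsilon^3\cos u$ |
|---|---|---|---|---|
| $\frac12(e^{-2\tau}-1)=-\tau+\tau^2-\frac23\tau^3+\cdots$ | $c^2$ | $-1$ | $\frac12-d$ | $d-\frac12$ |
| $y$ | $1$ | $1$ | $\frac d2+\frac14$ | $0$ |
| $-\sigma=-e^{-\tau}\theta'$ | $\kappa$ | $1$ | $2d-\frac12$ | $\frac38-\frac32d$ |
| $e^{-3\tau}Q$ | $b$ | $1$ | $8d-\frac72$ | $\frac52-\frac{15}2d$ |

The coefficient of $\epsilon^2\cos2u$ in (3) gives
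$$d-\frac12=\frac{c_0^2}{1-2\kappa-14b}.$$
The denominator is nonzero by (1) with $n=2$. The coefficient of $\epsilon^3\cos u$ gives
$$\begin{aligned}2c_0c_2&=c_0^2\big(d-\tfrac12\big)+\kappa\big(\tfrac38-\tfrac32d\big)+b\big(\tfrac52-\tfrac{15}2d\big)\\&=\frac{(1+\kappa+b)(2-\kappa-13b)}{2(1-2\kappa-14b)}-\frac{3\kappa+10b}8=c_0e_{11}.\end{aligned}$$
This proves (4). $\square$

## 5. The instability criterion

By (11) we can write $\Delta=\epsilon^2A_1-\mu^2A_2$, with analytic $A_1,A_2$ equal to $8e_{11}e_{22}$ and $e_{22}^2$ at the origin. Let $\mu,\epsilon>0$ be small.

If $e_{11}e_{22}<0$, then $\Delta<0$ and all four eigenvalues are purely imaginary.

If $e_{11}e_{22}>0$, then $\Delta$ has the sign of $\epsilon\sqrt{A_1}-\mu\sqrt{A_2}$, whose $\mu$-derivative is negative. By the implicit function theorem, the pair $\lambda_1^\pm$ is unstable exactly for
$$0<\mu<\mu_*(\epsilon)=\frac{\sqrt{8e_{11}e_{22}}}{|e_{22}|}\,\epsilon+O(\epsilon^2).$$
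If also $\breve c\ne0$, then $\alpha_1$ is strictly monotone in $\mu$. The two branches over $[0,\mu_*]$ then form a simple loop through $0$ in the upper or lower half-plane. The physical spectrum at $-\mu$ is the complex conjugate of that at $\mu$, and it supplies the other half of the figure eight.

Since $e_{11}=2c_2$ and $e_{22}=-4\omega''(1)$, the instability condition is $c_2\,\omega''(1)<0$. This is Lighthill's criterion [Li].
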